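\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[A short proof of the E-G conjecture for monomial curves]{A short proof of the Eisenbud-Goto conjecture\\ for monomial curves and\\ some simplicial semigroup rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Eisenbud-Goto conjecture for all monomial curves; its combinatorial part consists of sorting two sums and counting residue classes. The same argument proves the conjecture for certain simplicial affine semigroup rings of arbitrary dimension.
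\end{abstract}

\maketitle

\section{Introduction}

In \cite{Ni} Nitsche found the first combinatorial proof of the Eisenbud-Goto conjecture for monomial curves, and he also proved the conjecture for a class of simplicial affine semigroup rings in higher dimension. His proof compares the partial sums of two elements of the semigroup, and most of the work goes into bounding the number of congruences between these partial sums. We will show that, if the summands are suitably ordered, no congruence occurs among the partial sums that are actually needed. Both of his theorems then follow by counting.

\medskip

Let $K$ be a field and $R$ a standard graded polynomial ring over $K$ with homogeneous maximal ideal $R_+$. The \emph{Castelnuovo-Mumford regularity} of a nonzero finitely generated graded $R$-module $M$ is
$$
\reg M:=\max\{i+j\mid H^i_{R_+}(M)_j\neq0\}.
$$
By \cite{EG}, it is also the least integer $m$ such that $M$ has a graded free resolution whose $i$-th module is generated in degrees at most $m+i$ for every $i$.

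\medskip

We use the setting of \cite{HS,Ni}. Fix positive integers $d,\alpha,c$, and let $e_1,\ldots,e_d$ be $\alpha$ times the unit vectors of $\mathbb N^d$. Let $B\subseteq\mathbb N^d$ be the monoid generated by distinct vectors $e_1,\ldots,e_d,a_1,\ldots,a_c$, each with coordinate sum $\alpha$; we call these the \emph{generators}. For $x\in\mathbb Z^d$ we write $x_{[p]}$ for the $p$-th coordinate and put $\deg x:=(x_{[1]}+\cdots+x_{[d]})/\alpha$. The \emph{simplicial affine semigroup ring} $K[B]\subseteq K[t_1,\ldots,t_d]$ is spanned by the monomials $t^b$ with $b\in B$, and is graded by $\deg t^b:=\deg b$. It has dimension $d$ and codimension $c$. Its regularity is taken over the polynomial ring $R$ which has one variable for each generator. For $d=2$ these rings are the coordinate rings of the projective monomial curves.

\begin{question}[Eisenbud-Goto \cite{EG}]
Is $\reg K[B]$ at most $\deg K[B]-\codim K[B]$?
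\end{question}

The Eisenbud-Goto bound fails for arbitrary homogeneous prime ideals, by McCullough and Peeva \cite{MP}. It holds for integral curves, and so for $d=2$, by Gruson, Lazarsfeld, and Peskine \cite{GLP}, whose proof uses vector bundles and the Eagon-Northcott complex. For the known cases with $d>2$ we refer to \cite{HS} and to the introduction of \cite{Ni}.

\medskip

The recent account of Hoa and Tien \cite{HT} lists two combinatorial proofs for monomial curves. The first is the one in \cite{Ni}. The second is due to Gimenez and Gonz\'alez-S\'anchez \cite{GG}, who deduce the bound from the results of Granville and Walker \cite{GW} on iterated sumsets. These rest on Kneser's addition theorem. Lev \cite{Le} gave a shorter proof of the main theorem of \cite{GW}, using a theorem of Olson and a theorem on long intervals in sumsets. The proof of Theorem~\ref{curves} below needs no addition theorem, and it gives the main theorem of \cite{GW} as a by-product (Corollary~\ref{sumsets}). The same argument proves the higher-dimensional result of \cite{Ni} (Theorem~\ref{two}) and an extension of it (Theorem~\ref{pdone}).

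\medskip

Several ingredients are taken from earlier work. The decomposition of $K[B]$ and the degree bound in Lemma~\ref{partial} are due to Hoa and St\"uckrad \cite{HS}. The reduction to adjacent elements, the idea of counting the classes of the partial sums of two such elements, and the exchange of congruent partial sums are from \cite{Ni}. Partial sums are also counted in \cite{GW,Le}, and sorted summands are used by Sturmfels \cite[Theorem~6.1]{St} and Thomas \cite{Th} to bound the degrees of binomials. The new step is the proof of Proposition~\ref{key}: the two sums are sorted in opposite directions, and one of them is cut off early. We prove all the ingredients we use, apart from standard commutative algebra.

\medskip

Section~\ref{basics} contains the decomposition and the counting argument. These are applied in Section~\ref{twoelements} in arbitrary dimension and in Section~\ref{monomial} to curves. The last two sections are independent of each other.

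\section{Basics}\label{basics}

For $x,y\in\mathbb Z^d$ we write $x\leq y$ if this holds in every coordinate, and $x\vee y$ for the coordinatewise maximum. We call $x$ and $y$ \emph{equivalent}, $x\sim y$, if $x-y\in\alpha\mathbb Z^d$. Let $f$ be the number of equivalence classes on $B$. Let $B_A$ be the set of elements of $B$ which are minimal with respect to $\leq$ in their class. (This is the Ap\'ery set of $B$ with respect to $A:=\alpha\mathbb N^d$.) Thus distinct equivalent elements of $B_A$ are incomparable, and every element of $B$ is $\geq$ an equivalent element of $B_A$. Throughout, $\Gamma$ denotes one of the $f$ equivalence classes on $B_A$; it is finite by Dickson's lemma.

The subring $T:=K[t^{e_1},\ldots,t^{e_d}]$ of $K[B]$ is a standard graded polynomial ring. Let $M_\Gamma$ be the $T$-submodule of $K[B]$ generated by the $t^x$ with $x\in\Gamma$. It is spanned by the monomials $t^b$ with $b$ in the corresponding class of $B$, so $K[B]=\bigoplus_\Gamma M_\Gamma$. Dividing by the greatest common divisor of its generators identifies $M_\Gamma$ with a shifted monomial ideal of $T$. In particular $M_\Gamma$ has rank one, so $K[B]$ has rank $f$ over $T$.

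Since $\alpha b\in A$ for all $b\in B$, the ideals $T_+$ and $R_+$ extend to ideals of $K[B]$ with the same radical. Hence $H^i_{T_+}(K[B])\cong H^i_{R_+}(K[B])$ as graded vector spaces, by the independence theorem for local cohomology \cite[Theorem~13.1.6]{BS}. We obtain, as in \cite[Proposition~2.2]{HS},
\begin{equation}\label{decomp}
\deg K[B]=f\qquad\text{and}\qquad\reg K[B]=\max_\Gamma\,\reg M_\Gamma,
\end{equation}
where the regularity of $M_\Gamma$ is taken over $T$.

Every $x\in B$ can be written as a sum $b_1+\cdots+b_n$ of $n=\deg x$ generators. Once such an ordered sum is chosen, we denote its \emph{partial sums} by $x_i:=b_1+\cdots+b_i$ for $0\leq i\leq n$. Note that $\deg x_i=i$ and $x-x_i\in B$.

\begin{lemma}\label{partial}
Let $x\in B_A$ have degree $n\geq1$ and partial sums $x_0,\ldots,x_n$. Then
\begin{enumerate}
\item[$1)$] $x_0,\ldots,x_n$ are pairwise inequivalent elements of $B_A$;
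\item[$2)$] $0,a_1,\ldots,a_c,x_2,\ldots,x_n$ are pairwise inequivalent.
\end{enumerate}
In particular, every element of $B_A$ has degree at most $f-c$.
\end{lemma}

\begin{proof}
$1)$ If $x_i$ could be replaced by a smaller equivalent element of $B$, then so could $x=x_i+(x-x_i)$. Thus $x_i\in B_A$. The $x_i$ are distinct and pairwise comparable, hence inequivalent.

$2)$ Each of $0,a_1,\ldots,a_c$ has all coordinates less than $\alpha$. So it is the least element of its class, and the only element of $B_A$ in that class. Since $\deg x_i\geq 2$ for $i\geq2$, the assertion follows from $1)$.

By $2)$ we have $f\geq(c+1)+(n-1)$, that is, $1\leq n\leq f-c$.
\end{proof}

\begin{definition}\label{adjacent}
Distinct elements $x,y\in\Gamma$ are \emph{adjacent} if every $w\in\Gamma$ satisfies
\begin{equation}\label{alt}
x\leq w\vee y\qquad\text{or}\qquad y\leq w\vee x.
\end{equation}
\end{definition}

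Condition~\eqref{alt} is preserved when $w$ increases, so it then holds for all $w\in B$ with $w\sim x$. For $d=2$ adjacency says that $x$ and $y$ are consecutive corners of the staircase of $M_\Gamma$, as in \cite{Ni}.

\begin{proposition}\label{key}
If $x,y\in\Gamma$ are adjacent, then $\deg(x\vee y)\leq f-c+1$.
\end{proposition}

\begin{proof}
As $x$ and $y$ are incomparable, there are $p,q$ with $x_{[p]}>y_{[p]}$ and $x_{[q]}<y_{[q]}$. The linear form
$$
\varphi(u):=y_{[q]}\,u_{[p]}-y_{[p]}\,u_{[q]}
$$
satisfies $\varphi(x)>0=\varphi(y)$. Write $x$ and $y$ as sums of generators. Arrange the summands of $x$ in weakly decreasing order of $\varphi$, and those of $y$ in weakly increasing order. Comparing averages, we get
\begin{equation}\label{signs}
\varphi(x_i)>0\geq\varphi(y_j)\qquad\text{for }1\leq i\leq\deg x\text{ and }1\leq j\leq\deg y.
\end{equation}
Put $s:=(x\vee y)-y$ and $l:=\deg s$. Then $s\sim0$, $s\neq 0$, and $0\leq s\leq x$, so $l$ is an integer with $1\leq l\leq\deg x$. We claim that
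\begin{equation}\label{claim}
x_i\not\sim y_j\qquad\text{for }1\leq i\leq l\text{ and }1\leq j\leq\deg y.
\end{equation}

Suppose that $\delta:=x_i-y_j\sim0$ for such $i,j$. Exchanging the two partial sums gives elements
$$
w:=y+\delta=(y-y_j)+x_i\qquad\text{and}\qquad w':=x-\delta=(x-x_i)+y_j
$$
of $B$ which are equivalent to $x$. So both satisfy \eqref{alt}.

If $x\leq w\vee y$, then $x\vee y\leq w\vee y\leq y+x_i$, that is, $s\leq x_i$. Since $\deg x_i\leq\deg s$, this forces $x_i=s\sim0$, contrary to Lemma~\ref{partial}~$1)$. Hence $y\leq w\vee x$, and the $q$-th coordinate shows that $\delta_{[q]}\geq0$. Now $w'_{[q]}\leq x_{[q]}<y_{[q]}$, which rules out $y\leq w'\vee x$. Hence $x\leq w'\vee y$, and the $p$-th coordinate shows that $\delta_{[p]}\leq0$. Together these give $\varphi(\delta)\leq0$, contradicting \eqref{signs}. This proves \eqref{claim}.

By \eqref{claim} and Lemma~\ref{partial}~$2)$, the elements
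\begin{equation}\label{list}
0,a_1,\ldots,a_c,\qquad x_2,\ldots,x_l,\qquad y_2,\ldots,y_{\deg y}
\end{equation}
are pairwise inequivalent. Therefore
$$
f\geq(c+1)+(l-1)+(\deg y-1)=c-1+\deg(x\vee y).\qedhere
$$
\end{proof}

To pass to the regularity, let $F_\Gamma$ be the free $T$-module with one basis element $\varepsilon_x$ of multidegree $x$ for each $x\in\Gamma$. Let $N_\Gamma$ be the kernel of the surjection $F_\Gamma\to M_\Gamma$, $\varepsilon_x\mapsto t^x$. In a multidegree $b$ equivalent to the elements of $\Gamma$, the module $F_\Gamma$ has the $K$-basis $\{t^{b-x}\varepsilon_x\mid x\in\Gamma,\ x\leq b\}$, and each of these elements maps to $t^b$. So $N_\Gamma$ is generated by the elements
$$
\sigma(x,y):=t^{(x\vee y)-x}\varepsilon_x-t^{(x\vee y)-y}\varepsilon_y,\qquad x,y\in\Gamma,\ x\neq y,
$$
where $\sigma(x,y)$ has multidegree $x\vee y$.

\begin{corollary}\label{criterion}
If $N_\Gamma$ has a $T$-basis consisting of elements $\sigma(x,y)$ with $x$ and $y$ adjacent, then $\reg M_\Gamma\leq f-c$.
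\end{corollary}

\begin{proof}
In the graded free resolution $0\to N_\Gamma\to F_\Gamma\to M_\Gamma\to0$, the module $F_\Gamma$ is generated in degrees at most $f-c$ by Lemma~\ref{partial}, and $N_\Gamma$ in degrees at most $f-c+1$ by Proposition~\ref{key}.
\end{proof}

\section{The case of at most two elements}\label{twoelements}

In this section $d$ is arbitrary. We first recover \cite[Theorem~3.2]{Ni}.

\begin{theorem}\label{two}
Suppose that $\reg K[B]=\reg M_\Gamma$ for a class $\Gamma$ with $\#\Gamma\leq2$. Then
$$
\reg K[B]\leq\deg K[B]-\codim K[B].
$$
\end{theorem}

\begin{proof}
If $\#\Gamma=1$, then $N_\Gamma=0$. If $\Gamma=\{x,y\}$ has two elements, then $\sigma(x,y)$ is a basis of $N_\Gamma$, and \eqref{alt} is obvious for $w=x$ and for $w=y$. Now apply Corollary~\ref{criterion} and \eqref{decomp}.
\end{proof}

The hypothesis can be weakened, because monomial ideals of projective dimension one are resolved by trees, as shown by Faridi and Hersey \cite{FH}. We include the argument for the part of this fact that we need.

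\begin{theorem}\label{pdone}
Suppose that $\reg K[B]=\reg M_\Gamma$ for a class $\Gamma$ such that $M_\Gamma$ has projective dimension at most one over $T$. Then
$$
\reg K[B]\leq\deg K[B]-\codim K[B].
$$
\end{theorem}

\begin{proof}
The graded module $N_\Gamma$ is free, so a minimal generating set chosen among the $\sigma(x,y)$ is a basis. Regard its members as the edges of a graph on $\Gamma$. This graph has no cycle, since a cycle would give a telescoping relation among the basis elements.

Delete an edge $\sigma(x,y)$, and let $X$ be the component of $x$ in the remaining graph; then $y\notin X$. Let $w\in X$ and $w'\in\Gamma\setminus X$. Consider the $T$-linear map $F_\Gamma\to M_\Gamma$ which sends $\varepsilon_v$ to $t^v$ for $v\in X$ and to $0$ otherwise. It kills every basis element of $N_\Gamma$ except $\sigma(x,y)$, but it does not kill $\sigma(w,w')$. So $\sigma(x,y)$ occurs in the expansion of $\sigma(w,w')$, and comparing multidegrees gives $x\vee y\leq w\vee w'$. The special cases $w'=y$ and $w=x$ show that $x$ and $y$ are adjacent. We conclude by Corollary~\ref{criterion} and \eqref{decomp}.
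\end{proof}

\section{Monomial curves}\label{monomial}

From now on $d=2$. The elements of a class $\Gamma$ are pairwise incomparable, so we can number them $w_1,\ldots,w_r$ with strictly decreasing first coordinates and strictly increasing second coordinates. Then
\begin{equation}\label{stair}
w_j\leq w_i\vee w_k\qquad\text{whenever }i\leq j\leq k.
\end{equation}
The second half of the next lemma is the familiar staircase resolution \cite[Proposition~3.1]{MS}.

\begin{lemma}\label{staircase}
For $1\leq j<r$ the elements $w_j$ and $w_{j+1}$ are adjacent, and the $\sigma(w_j,w_{j+1})$ form a basis of $N_\Gamma$.
\end{lemma}

\begin{proof}
By \eqref{stair} we have $w_j\leq w_i\vee w_{j+1}$ for $i\leq j$, and $w_{j+1}\leq w_i\vee w_j$ for $i>j$. This is adjacency. Again by \eqref{stair}, for $i<k$ the telescoping sum
$$
\sigma(w_i,w_k)=\sum_{j=i}^{k-1}t^{(w_i\vee w_k)-(w_j\vee w_{j+1})}\,\sigma(w_j,w_{j+1})
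$$
has its coefficients in $T$, so the $\sigma(w_j,w_{j+1})$ generate $N_\Gamma$. They are linearly independent, because $\varepsilon_{w_{j+1}}$ occurs in $\sigma(w_j,w_{j+1})$ and in none of the preceding ones.
\end{proof}

\begin{theorem}\label{curves}
For every monomial curve, over any field,
$$
\reg K[B]\leq\deg K[B]-\codim K[B].
$$
\end{theorem}

\begin{proof}
By Lemma~\ref{staircase} and Corollary~\ref{criterion} we have $\reg M_\Gamma\leq f-c$ for every class $\Gamma$. The assertion follows from \eqref{decomp}.
\end{proof}

\begin{example}
Let $\alpha\geq4$, $c=2$, $a_1=(\alpha-1,1)$, and $a_2=(1,\alpha-1)$. Since $a_1+a_2=e_1+e_2$, every element of $B_A$ is a multiple of $a_1$ or of $a_2$. For $2\leq m\leq\alpha-2$ the elements $x=ma_1$ and $y=(\alpha-m)a_2$ form a class $\Gamma$, and $l=m-1$ in the proof of Proposition~\ref{key}. Modulo $\alpha$, the first coordinates of the elements \eqref{list} are
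$$
0,-1,1,\qquad -2,\ldots,-(m-1),\qquad 2,\ldots,\alpha-m.
$$
Each residue occurs exactly once, so the count is sharp, and $\reg K[B]=\alpha-2$. The next partial sum $x_m=x$ would be equivalent to $y$.
\end{example}

We can also read off the structure theorem for sumsets. Let $S$ be the set of first coordinates of the generators. It is an arbitrary subset of $\{0,\ldots,\alpha\}$ with $c+2$ elements which contains $0$ and $\alpha$. The class of $b\in B$ is determined by $b_{[1]}$ modulo $\alpha$, so $f\leq\alpha$.

\begin{corollary}[Granville-Walker {\cite[Theorem~1]{GW}}]\label{sumsets}
Let $m\geq\alpha-c$. An integer $n$ is a sum of exactly $m$ elements of $S$ if and only if $n$ lies in the monoid generated by $S$ and $m\alpha-n$ lies in the monoid generated by $\alpha-S$.
\end{corollary}

\begin{proof}
The conditions are clearly necessary. Assume that they hold; we must show that $u:=(n,m\alpha-n)\in B$. Some element of $B$ has first coordinate $u_{[1]}$, and some element has second coordinate $u_{[2]}$. Both are equivalent to $u$, so the corresponding class $\Gamma$ satisfies $(w_r)_{[1]}\leq u_{[1]}$ and $(w_1)_{[2]}\leq u_{[2]}$. Suppose that $u\notin B$, so that no $w_j$ is $\leq u$. Then $(w_1)_{[1]}>u_{[1]}$. Hence there is a $j$ with $(w_j)_{[1]}>u_{[1]}\geq(w_{j+1})_{[1]}$, and consequently $(w_{j+1})_{[2]}>u_{[2]}$. Thus $u+e_1+e_2\leq w_j\vee w_{j+1}$. Lemma~\ref{staircase} and Proposition~\ref{key} give $m+2\leq\alpha-c+1$, a contradiction.
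\end{proof}

\begin{remark}
L'vovsky \cite{Lv} proved the stronger bound $\reg K[B]\leq g+g'-1$, where $g$ and $g'$ are the two largest differences between consecutive elements of $S$. Our count does not give this bound. Thomas \cite{Th} proved the corresponding bound for the generators of the toric ideal combinatorially, but for the regularity a combinatorial proof is listed as open in \cite{HT}.
\end{remark}

\end{document}
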